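# A short proof of bounded generation for submonoids of Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafrir's theorem states that if $G$ is nilpotent and $[G,G]$ has Hirsch length one, then every finitely generated submonoid of $G$ is a computable product of cyclic submonoids. We give a one-page proof, valid in every nilpotency class. It shows, by one pigeonhole argument, that lexicographically least words have boundedly many blocks. In a separate section we sharpen the bounds. In class two they become logarithmic in the sizes of the commutators and of the torsion, as Shafrir asked.

## 1. Introduction

Write $h$ for Hirsch length, $X^*$ for the submonoid generated by $X$, and $x^*=\{1,x,x^2,\dots\}$. A *block* of a word is a maximal run of one letter.

**Theorem 1** (Shafrir [7]). *Let $G$ be a nilpotent group with $h([G,G])\le 1$, and let $X=\{x_1,\dots,x_n\}\subseteq G$. Then*
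$$X^*=(x_1^*x_2^*\cdots x_n^*)^k$$
*for some $k$. Such a $k$ is computable from a finite presentation of $G$ and words for the $x_i$.*

**Previous work.** The case of the Heisenberg group $H_3(\mathbb Z)$ is implicit in Bodart's work on rational subsets [2]. The only earlier proof I know beyond that case is Shafrir's [7], which has four steps:

1. A structure lemma for iterated sumsets of sets of integers with bounded gaps, proved by a rebalancing algorithm.
2. A version of that lemma with torsion.
3. A translation from sumsets to the positions of one letter in a word.
4. An induction over the letters, which tracks how new blocks split old ones.

That proof represents each element by a word with at most $4ne(b^2+1)$ blocks. Here $b$ bounds the commutators of the generators and $e$ is the order of the torsion subgroup of $[G,G]$; precise definitions are in §2. As written, it uses that $[G,G]$ is central. The hypothesis does not imply this: take $H_3(\mathbb Z)\times F$ with $F$ finite of class three.

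**What is new.** Section 2 is a complete proof of Theorem 1 that replaces all four steps. Its key observation is that a factor $xvx$ can be rearranged to $xxv$ or to $vxx$, and that these two changes move the value in opposite directions. All letters are treated at once. Torsion and higher nilpotency class need no separate argument. The only outside inputs are standard facts about finitely generated nilpotent groups.

The remaining sections are not needed for Theorem 1. Section 3 improves the number of blocks to $(n+1)(2b+1)e$ in general, and to $O(n^2\log(2nbe))$ in class two. Section 4 recalls the application to decidability.

**Borrowed ideas.** Cancelling small positive changes against small negative ones, and repeating $e$ times to remove torsion, both come from [7]. Remark 1 there also notes that an extremal choice can replace the algorithm in the sumset lemma. Lexicographically least words for free nilpotent groups of class two were studied by Lejeune, Rigo and Rosenfeld [6]. They describe these words on two letters, and show that on three letters the number of blocks is unbounded.

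## 2. The proof

### Setup

We may assume that $G$ is finitely generated, by passing to $\langle X\rangle$ if necessary. Put $[g,g']=gg'g^{-1}g'^{-1}$ and $D=[G,G]$.

The group $D$ is finitely generated and nilpotent, so its torsion elements form a finite characteristic subgroup $T$. Since $h(D)\le1$, the quotient $D/T$ is trivial or infinite cyclic. This gives a homomorphism $\pi:D\to\mathbb Z$ with kernel $T$.

The map $\pi$ is invariant under conjugation by $G$. Otherwise some $g$ would act on $D/T\cong\mathbb Z$ as $-1$. Then $\pi([g,d])=-2\pi(d)$ for all $d\in D$, and iterating contradicts nilpotency.

Let $e=|T|$, and choose an integer $b\ge1$ with $|\pi([x,y])|\le b$ for all $x,y\in X$.

Words are over the alphabet $X$, and $\bar w\in G$ is the value of the word $w$. If $w'$ is a rearrangement of the letters of $w$, the **effect** of the change $w\to w'$ is $\bar w'\bar w^{-1}\in D$. Its **shift** is the integer $\pi(\bar w'\bar w^{-1})$. Shifts add under successive changes.

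Rearranging a factor, $sut\to su't$, has effect $\bar s\,(\bar u'\bar u^{-1})\,\bar s^{-1}$. This formula has two consequences.

* **(A)** The shift does not depend on $s$ or $t$. In particular, swapping two adjacent letters has shift in $[-b,b]$.
* **(B)** The effect does not depend on $t$. So if changes to disjoint factors of $w$, listed from left to right, separately have effects $r_1,\dots,r_m$, then together they have effect $r_1\cdots r_m$. (Perform them from right to left.)

Order $X$, and compare words of equal length lexicographically. Call a word **minimal** if no smaller rearrangement of it has the same value. A word has finitely many rearrangements, so every element of $X^*$ is the value of a minimal word.

A **return** is a word $xvx$, where $x$ is a letter and $v$ contains a letter other than $x$. Any $n+1$ consecutive blocks contain a return, because two of them use the same letter.

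### The key lemma

**Lemma 2.** *Every return $u$ has rearrangements $u'<u$ and $u''$ whose shifts lie in $[-b,b]$ and are either both zero or of opposite signs.*

*Proof.* Let $u=xvx$. The words $xxv$ and $vxx$ arise from $u$ by the mutually inverse replacements $vx\to xv$ and $xv\to vx$. Since $xv\ne vx$ as words, one of the two results is smaller than $u$. By (A), their shifts are $c$ and $-c$ for some integer $c$. If $c=0$, take these two words.

If $c\neq0$, pass from $u$ to each of them by adjacent swaps. The shift starts at $0$ and moves by at most $b$ at each step. So some rearrangement of $u$ has shift in $[1,b]$, and another has shift in $[-b,-1]$.

Since $u$ is not sorted, one adjacent swap gives a word $u'<u$ with shift in $[-b,b]$. If that shift is zero, take $u''=u$. Otherwise take whichever of the two rearrangements just found has shift of the opposite sign. ∎

### Proof of Theorem 1

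Put $N=2be\cdot\big((2b+1)e\big)^2$. Suppose that a minimal word $w$ has at least $(n+1)N$ blocks. Then it contains $N$ disjoint returns.

Label each of these returns $u$ by the pair $(p,q)$ of effects on $w$ of the changes $u\to u'$ and $u\to u''$ from Lemma 2. Both $p$ and $q$ lie in $\pi^{-1}([-b,b])$, which has at most $(2b+1)e$ elements. Hence some $2be$ returns have the same label $(p,q)$.

The integers $\pi(p),\pi(q)$ are both zero or have opposite signs. So $\pi(p^iq^j)=0$ for some $1\le i,j\le b$, and therefore
$$(p^iq^j)^e=1.$$

Read the left side as a sequence of at most $2be$ symbols $p$ and $q$. Assign these symbols, from left to right, to returns labelled $(p,q)$. Make the change $u\to u'$ for each $p$, and $u\to u''$ for each $q$.

By (B), the value of $w$ is unchanged. The leftmost change is of the form $u\to u'$, so the new word is smaller than $w$. This contradicts minimality.

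Thus every minimal word has fewer than $k=(n+1)N$ blocks, and $X^*=(x_1^*\cdots x_n^*)^k$.

Finally, standard algorithms for polycyclic groups [1] compute a presentation of $D$, its torsion subgroup, and expressions for the $[x,y]$ in its generators. These give $\pi$, $e$ and $b$, and hence $k$. ∎

## 3. Sharper bounds

The count above was chosen for brevity. Minimal words in fact have far fewer blocks.

**Theorem 3.** *In the setting of §2:*

*(a) Every minimal word has fewer than $(n+1)(2b+1)e$ blocks.*

*(b) If $G$ has class at most two, every minimal word has $O(n^2\log(2nbe))$ blocks, with an absolute implied constant.*

The bound in (a) is always smaller than $4ne(b^2+1)$. The open problems in [7] ask for polylogarithmic dependence on $b$ and $e$. Part (b) provides it in class two, the setting in which the bound of [7] is proved.

*Proof of (a).* Let $u_1,\dots,u_m$ be disjoint returns in a minimal word $w$, from left to right. Let $S_k$ be the set of effects on $w$ that lie in $\pi^{-1}([-b,b])$ and arise by rearranging each of $u_k,\dots,u_m$, possibly trivially. Then
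$$S_1\supseteq S_2\supseteq\dots\supseteq S_{m+1}=\{1\}.$$
We show that every inclusion is strict. This gives $m<(2b+1)e$, and (a) follows.

Suppose that $S_k=S_{k+1}=S$. Let $(p,q)$ be the label of $u_k$, and put $\alpha=\pi(p)$ and $\beta=\pi(q)$. For $s\in S$, (B) shows that each of $ps$ and $qs$ lies in $S$ whenever its image under $\pi$ lies in $[-b,b]$. Also $ps\neq1$, by minimality of $w$.

If $\alpha=0$, then $s\mapsto ps$ injects the finite set $S$ into $S\setminus\{1\}$, which is impossible.

Otherwise we may assume $\alpha>0>\beta$, replacing $\pi$ by $-\pi$ if necessary. The set $W=\{s\in S:-\alpha\le\pi(s)<-\beta\}$ contains $1$. On $W$ define
$$s\mapsto\begin{cases}ps&\text{if }\pi(s)<-\alpha-\beta,\\ qs&\text{otherwise.}\end{cases}$$
The two branches take values in $\pi^{-1}([0,-\beta))$ and $\pi^{-1}([-\alpha,0))$ respectively. So this map injects $W$ into $W\setminus\{1\}$, which is again impossible. ∎

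*Proof of (b).* Effects are now central and independent of context. The change $tx^j\to x^jt$ has effect $[x,\bar t\,]^j$, and $|\pi([x,\bar t\,])|\le b|t|$.

Put $K=be$ and $L=(n+1)bK$. Call a return $xvx$ *light* if $|\pi([x,\bar v])|\le L$. Call a block *long* if its length is at least $K$. Let $w$ be minimal. The following two claims prove (b).

**Claim 1.** *The word $w$ has $O(\log(Le))$ disjoint light returns.*

We use the equal-subset-sums argument of Eisenbrand and Shmonin [3]. Take $m$ disjoint light returns, numbered from left to right. For the $k$-th one, $xvx$, let $c_k$ be the effect of changing it to the smaller of $xxv$ and $vxx$. Changing it to the other has effect $c_k^{-1}$.

Suppose that $\prod_{k\in I}c_k=\prod_{k\in J}c_k$ for distinct subsets $I,J$. We may assume that they are disjoint and that $\min(I\cup J)\in I$. Make the change with effect $c_k$ for $k\in I$, and the change with effect $c_k^{-1}$ for $k\in J$. This gives a smaller word with the same value, a contradiction.

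So the $2^m$ subset products are distinct. They lie in $\pi^{-1}([-mL,mL])$, whence $2^m\le(2mL+1)e$. The claim follows.

**Claim 2.** *Any $3(n+1)^2$ consecutive blocks of $w$ contain a light return.*

Suppose that some such stretch contains none. Then any $n+1$ consecutive blocks in it include a long one, since a return of length less than $(n+1)K$ is light. Cut the stretch into three parts of $(n+1)^2$ blocks each. Every part has at least $n+1$ long blocks.

In the first part, the letters of the long blocks cannot be strictly increasing. So there are two successive long blocks, with letters $y$ and then $x$, such that $y\ge x$. The word $s$ between them has length at most $n(K-1)$. If $y=x$, then $xsx$ is a light return, so in fact $y>x$.

Put $p=[x,\overline{ys}]$, so that $|\pi(p)|\le nbK=L-b$. For $1\le k\le K$, the change $ysx^k\to x^kys$ makes the word smaller and has effect $p^k$.

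Each of the other two parts has two long blocks with a common letter $z$. It therefore has a factor $z^Kvz^K$ in which $zvz$ is a return that is not light. Slide one $z$ through $v$, one letter at a time, from the left or from the right. The shifts of these two slides start at $0$, move in steps of size at most $b$, and end at $c$ and $-c$ with $|c|>L$. Hence any $b$ consecutive integers in $[-L,L]$ include the shift of some partial slide. For $k\le K$, sliding $z^k$ instead of $z$ raises the effect to the $k$-th power.

Choose a partial slide in the second part whose effect $q$ satisfies $j:=\pi(pq)\in[1,b]$. Choose one in the third part whose effect $r$ satisfies $i:=-\pi(r)\in[1,b]$. Then $(pq)^ir^j\in T$, so
$$p^{ie}q^{ie}r^{je}=1.$$
All three exponents lie in $[1,K]$, so we can make the corresponding changes in the three parts. The value is unchanged and the word becomes smaller, a contradiction. ∎

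**Remark.** The restriction on the class in (b) is necessary. For $e$ a power of two, the dihedral group of order $4e$ is nilpotent, with commutator subgroup of order $e$. With two reflections as generators, its longest element needs $2e$ blocks.

## 4. The application to decidability

For completeness we derive the second main result of [7]. The deduction follows [7], with torsion handled so as to allow any nilpotency class. It uses two published results.

* **Bodart [2, §2].** Given a finitely presented nilpotent group $G$, a finite set $S\subseteq G$ and $g\in G$, an algorithm either decides whether $g\in S^*$ or reduces this question to finitely many others. These ask for membership in products of finitely generated submonoids of a subgroup $H$ with $h([H,H])<h([G,G])$. (The product form is explicit in the proof there.)
* **Grunewald and Segal [4]**, in the form used in [5, Theorem 6.8]. It is decidable whether a system of linear equations and one quadratic equation, with integer coefficients, has a solution in non-negative integers.

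**Corollary 4** (Shafrir [7]). *Submonoid membership is uniformly decidable in finitely generated nilpotent groups $G$ with $h([G,G])\le2$.*

*Proof.* By Bodart's reduction and Theorem 1, it suffices to decide equations
$$g=y_1^{k_1}\cdots y_r^{k_r},\qquad k_i\ge0,$$
in a finitely generated nilpotent group $H$ with $h([H,H])\le1$.

Compute the finite torsion subgroup $U$ of $H$. Since $H$ is residually finite, a search finds a finite quotient $F$ of $H$ into which $U$ injects. The equation holds in $H$ exactly when it holds in both $F$ and $H/U$. In $F$ it depends only on the residues of the $k_i$ modulo $|F|$.

In $H/U$, the preimage of the torsion subgroup of the abelianization is torsion-free of Hirsch length at most one. It is therefore cyclic, and it is central by the argument in §2. The quotient by it is free abelian. So in Mal'cev coordinates the equation in $H/U$ becomes a system of linear equations and at most one quadratic equation.

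For each residue vector $(\rho_i)$ with $0\le\rho_i<|F|$ that solves the equation in $F$, substitute $k_i=\rho_i+|F|\ell_i$ with $\ell_i\ge0$, and apply the Grunewald–Segal algorithm. ∎

## References

[1] G. Baumslag, F. B. Cannonito, D. J. S. Robinson and D. Segal, *The algorithmic theory of polycyclic-by-finite groups*, J. Algebra 142 (1991), 118–149.

[2] C. Bodart, *Membership problems in nilpotent groups*, J. Groups Complex. Cryptol. 17 (2025), no. 1. arXiv:2401.15504.

[3] F. Eisenbrand and G. Shmonin, *Carathéodory bounds for integer cones*, Oper. Res. Lett. 34 (2006), 564–568.

[4] F. Grunewald and D. Segal, *On the integer solutions of quadratic equations*, J. Reine Angew. Math. 569 (2004), 13–45.

[5] D. König, M. Lohrey and G. Zetzsche, *Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups*, in Algebra and Computer Science, Contemp. Math. 677, AMS, 2016. arXiv:1507.05145.

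[6] M. Lejeune, M. Rigo and M. Rosenfeld, *On the binomial equivalence classes of finite words*, arXiv:2001.11732 (2020).

[7] D. Shafrir, *Bounded generation of submonoids of Heisenberg groups*, arXiv:2405.05939 (2024).
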